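\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Qd}{\operatorname{Qd}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}

\title[Gluing homotopy representations]{Gluing homotopy representations and their dimension functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which super class functions on a finite group $G$ are dimension functions of homotopy representations. If fixed spheres of dimension $0$, $1$ and $2$ are excluded, a function comes from a strict homotopy representation exactly when it lies in the stable dimension group, is monotone, and has an order preserving closure operator. Up to positive multiples, we also characterize the dimension functions of all finite homotopy representations. This solves the problem of Hambleton and Yal\c{c}\i n of listing the rank two groups that have a homotopy representation with rank one prime power isotropy. The proof glues one fixed sphere at a time, with an endo-trivial module as the obstruction. The same procedure, applied to compact Lie groups, proves the conjecture of Fausk, Lewis and May that generalized homotopy representations and homotopy representations have the same Grothendieck group.
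\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homotopy representations were introduced by tom Dieck and Petrie \cite{tDP} as models for the unit spheres of linear representations. A \emph{homotopy representation} of a finite group $G$ is a finite-dimensional $G$-CW-complex $X$ such that every fixed set $X^H$ is homotopy equivalent to the sphere of dimension $\dim X^H$. The empty set counts as the sphere of dimension $-1$. The main invariant of $X$ is the super class function
\[
\Dim X: H\mapsto \dim X^H+1 .
\]
Differences of such functions form the \emph{dimension group} $D(G)$. We call $X$ \emph{strict} if $\dim X^K<\dim X^H$ whenever $H$ is an isotropy group and $H<K$, cf.\ \cite[II.10.1]{tD}.

The group $D(G)$ is understood. Its rank was found in \cite{tDP}, and Bauer \cite{Ba} described it by explicit relations and congruences. Much less is known about which of its elements belong to an actual homotopy representation. Swan's theorem \cite{Sw} covers free actions, and Dotzel and Hamrick \cite{DH} settled the case of $p$-groups. For general groups, Hambleton and Yal\c{c}\i n \cite{HY14} found a criterion on chain complexes over the orbit category, which applies once a suitable chain complex has been produced.

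A test case is the existence of homotopy representations whose isotropy groups have prime power order and rank at most one. Here the rank of a group is the largest rank of an elementary abelian subgroup. In \cite{HY16} sufficient conditions are given for groups of rank two, and the simple groups are classified. The problem of finding necessary and sufficient conditions is posed in \cite[Section 1]{HY17}. The question for arbitrary isotropy rank is one of the motivating questions of the survey \cite{HY26}.

We answer these questions in terms of the following conditions on a super class function $f$.
\begin{enumerate}
\item[(B)] If $H\trianglelefteq K$ and $K/H\cong C_p\times C_p$, then
\[
f(H)-f(K)=\sum_{H<L<K}\bigl(f(L)-f(K)\bigr).
\]
\item[(M)] If $H\le K$, then $f(H)\ge f(K)\ge 0$.
\item[(C)] For each $H$, among the subgroups $K\ge H$ with $f(K)=f(H)$ there is one, written $\ov H$, that contains all the others.
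\item[(S)] If $H$ is normal of prime index in $K$, then $\ov H\le\ov K$.
\item[(S$^*$)] If $H\le K$, then $\ov H\le\ov K$.
\end{enumerate}
Our main result is Theorem \ref{thm:main}. For a function that avoids the values $1,2,3$ it states that
\[
f=\Dim X\text{ with $X$ strict}\iff f\in D(G)\text{ and (M), (C), (S$^*$) hold.}
\]
For an arbitrary function it states that
\[
kf=\Dim X\text{ with $k\geq 1$ and $X$ finite}\iff\text{(B), (M), (C), (S) hold.}
\]
Theorem \ref{thm:rank} turns this into a group theoretic answer to the problem of Hambleton and Yal\c{c}\i n.

The construction in Section \ref{sec:BS} follows the point of view of Co\c{s}kun \cite{Co}, who builds on the gluing problem of Bouc and Th\'evenaz \cite{BT}. In \cite{Co} a Borel-Smith function is assembled from its data on the groups $N_G(H)/H$ with $H\ne 1$, and the obstructions are identified with classes of endo-trivial modules. Our gluing of fixed spheres resembles this. The obstruction to adding one more sphere is an endo-trivial class. We show that it vanishes by writing $f=\Dim A-\Dim B$ and gluing, along with $X$, a comparison map $X*B\to A$.

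Attaching cells one orbit type at a time goes back to \cite{Sw} and \cite{tDP}. Krause \cite{Kr} used endo-trivial obstructions of this kind to construct invertible $G$-spectra. The comparison map lets us work unstably, with the prescribed dimension on every fixed set.

The procedure also applies to compact Lie groups. Let $V(G)$ be the Grothendieck group of homotopy representations under the join, and let $V'(G)$ be the group obtained by dropping the condition on $\dim X^H$. Fausk, Lewis and May identified $V'(G)$ with the Picard group of $G$-spectra, and they conjectured \cite[Conjecture 4.5]{FLM} that the natural map
\[
V(G)\longrightarrow V'(G)
\]
is an isomorphism. This is proved in \cite{tDP} for finite groups and tori, and the general case is listed as open in \cite[Section 3]{HY26}. We prove it as Theorem \ref{thm:lie}.

Section \ref{sec:general} treats a single gluing step, and Section \ref{sec:super} proves that our conditions are necessary. Section \ref{sec:BS} constructs the functions needed for groups of rank two. Compact Lie groups appear only in Section \ref{sec:lie}. The main result is proved in Section \ref{sec:main}.

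\section{Gluing spheres in general}\label{sec:general}

Let $W$ be a finite group. All complexes are finite-dimensional, but they may have infinitely many cells. Cells are always attached in orbits. We write $\Zz^w$ for the integers with $W$ acting through a homomorphism $w:W\to\{\pm1\}$.

We call a $W$-map a \emph{local equivalence} if, for every prime $p$ and every non-trivial $p$-subgroup $Q\le W$, it induces an isomorphism on the $\Zz_{(p)}$-homology of the $Q$-fixed sets. The following lemma is standard.

\begin{lem}\label{lem:local}
Let $\phi:Y\to Z$ be a local equivalence of $W$-complexes.
\begin{enumerate}
\item[(i)] If the relative homology of $\phi$ is concentrated in one degree and is free abelian, then it is a projective $\Zz W$-module.
\item[(ii)] If $Y$ and $Z$ are both homotopy equivalent to $S^k$ with $k\ge 1$, then the degree of $\phi$ is prime to $|W|$.
\end{enumerate}
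\end{lem}

\begin{proof}
Let $C$ be the relative chain complex of $\phi$, and let $P\le W$ be a $p$-subgroup. The cells with non-trivial stabilizer in $P$ span a subcomplex of $C$. It is $\Zz_{(p)}$-acyclic by a Mayer-Vietoris induction on the fixed sets. The quotient is a bounded complex of free $\Zz P$-modules. Hence the Tate hypercohomology $\hat H^*(P;C)$ vanishes.

In (i) the homology module is therefore cohomologically trivial. Being free abelian, it is projective \cite[VI.8.10]{Br}.

In (ii) take $P$ of order $p$. Then $\phi$ induces an isomorphism $\hat H^*(P;H_k(Y))\to\hat H^*(P;H_k(Z))$. These groups are non-zero and are killed by $p$, so $p$ does not divide the degree.
\end{proof}

Suppose that the singular part of a sphere of dimension $n\ge3$ is given, and that it has dimension less than $n$. After attaching free cells we may assume that it is an $(n-2)$-connected complex $Y$ of dimension at most $n-1$. The obstruction to completing $Y$ to a sphere lies in the stable class of the module $H_{n-1}(Y)$. We want this to be the endo-trivial class $\Omega^{-1}\Zz^w$, and a comparison map guarantees that it is.

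\begin{pro}\label{pro:divide}
Let $n\ge 3$ and $b\ge 2$, and let $Y$ be an $(n-2)$-connected $W$-complex of dimension at most $n-1$. Suppose that there are $W$-complexes $A\simeq S^{n+b}$ and $B\simeq S^{b-1}$ and a local equivalence $Y*B\to A$. Then one can attach free cells of dimensions $n-1$ and $n$ to $Y$ to obtain a complex homotopy equivalent to $S^n$.
\end{pro}

\begin{proof}
The group $M=H_{n-1}(Y)=\pi_{n-1}(Y)$ is free abelian. The reduced homology of $Y*B$ is $M\otimes H_{b-1}(B)$, placed in degree $n+b-1$. So the map $Y*B\to A$ has a single relative homology group $P$, which fits in an exact sequence
\[
0\to H_{n+b}(A)\to P\to M\otimes H_{b-1}(B)\to 0 .
\]
By Lemma \ref{lem:local}(i), $P$ is projective. Tensoring with the rank one lattice $H_{b-1}(B)$ gives an exact sequence
\[
0\to\Zz^w\to P'\to M\to 0
\]
with $P'$ projective.

Choose a free module $F$ such that $P'\oplus F$ is free, which is possible by the Eilenberg swindle. Attach free $(n-1)$-cells trivially, so that $M$ becomes $M\oplus F$. Then attach free $n$-cells along the images of a basis of $P'\oplus F$. The result is simply connected, and its only reduced homology group is $\Zz^w$, in degree $n$.
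\end{proof}

A second kind of step is needed when the singular part already contains a sphere of the required dimension.

\begin{lem}\label{lem:relative}
Let $Y_0\subseteq Y$ be $W$-complexes such that $Y_0\simeq S^n$ and the inclusion is a local equivalence. Suppose that all cells outside $Y_0$ have dimension less than $d$, where $3\le d\le n$. Then one can attach free cells of dimension at most $d$ to $Y$ so that the inclusion of $Y_0$ becomes a homotopy equivalence.
\end{lem}

\begin{proof}
Attach free cells of dimension at most $d-1$ to make $Y$ $(d-2)$-connected. The only relative homology group is then
\[
H_{d-1}(Y,Y_0)\cong H_{d-1}(Y)\cong\pi_{d-1}(Y).
\]
It is a subgroup of the top relative chain group, hence free abelian, and so it is projective by Lemma \ref{lem:local}(i). Make it free by attaching trivial $(d-1)$-cells, and then attach $d$-cells along a basis.
\end{proof}

\section{Gluing data and super class functions}\label{sec:super}

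Let $G$ be a finite group. If $f$ satisfies (M) and (C), then $N_G(H)$ normalizes $\ov H$, and $\ov H=G$ whenever $f(H)=0$. We say that $H$ is \emph{closed} if $H=\ov H$. We begin with an observation about spheres of equal dimension.

\begin{lem}\label{lem:equal}
Let $Y_0\subseteq Y$ be complexes of dimension $n$, both homotopy equivalent to $S^n$. Then the inclusion is a homology equivalence.
\end{lem}

\begin{proof}
Since $H_{n+1}(Y,Y_0;\mathbb F)=0$, the inclusion is injective on $\tilde H_n(-;\mathbb F)$ for every field $\mathbb F$. So its degree is $\pm1$.
\end{proof}

Lemma \ref{lem:equal} and the necessity of (C) are known, see \cite{La} and \cite[Section 2]{HY14}. We include the arguments because they also give (S) and (S$^*$).

\begin{pro}\label{pro:necessary}
The dimension function $f$ of a homotopy representation $X$ satisfies {\rm (B), (M), (C)} and {\rm (S)}. If $X$ is strict, then $f$ satisfies {\rm (S$^*$)}.
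\end{pro}

\begin{proof}
Condition (B) is Borel's relation for the action of $K/H$ on $X^H$, see \cite[III.5]{tD}. Condition (M) is clear. In the remaining conditions we may assume that $f(H)=n+1>0$.

Let $K$ and $L$ contain $H$, with $f(K)=f(L)=f(H)$. For dimension reasons $\tilde H_n(X^K\cup X^L)$ embeds in $\tilde H_n(X^H)=\Zz$. The Mayer-Vietoris sequence then shows that $\tilde H_n(X^K\cap X^L)\neq0$. Thus $f(\langle K,L\rangle)=f(H)$, which proves (C).

Let $H$ be normal of prime index $p$ in $K$. The inclusion $X^{\ov H}\subseteq X^H$ is $K/H$-equivariant, and it is a homology equivalence by Lemma \ref{lem:equal}. By Smith theory, $X^{K\ov H}\subseteq X^K$ is a mod $p$ homology equivalence. Hence $f(K\ov H)=f(K)$, and so $\ov H\le\ov K$.

Now let $X$ be strict. We claim that $X^H=X^{\ov H}$. If not, there are isotropy groups that contain $H$ but not $\ov H$. Choose one, $L$, for which $m=\dim X^L$ is maximal, and put $L'=\langle L,\ov H\rangle$. Strictness gives $\dim X^{L'}<m$, so $H_m(X^L,X^{L'})\ne0$. The pair $(X^H,X^{\ov H})$ has no cells above dimension $m$, so this group embeds in $H_m(X^H,X^{\ov H})$. The latter is zero by Lemma \ref{lem:equal}, and this contradiction proves the claim. For any $K\ge H$ we now have $X^{\langle K,\ov H\rangle}=X^K$, which gives $\ov H\le\ov K$.
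\end{proof}

\begin{rem}
Condition {\rm (S)} does not follow from the others. For $G=S_3$, the function with values $2,2,1,0$ at $1,C_3,C_2,G$ satisfies {\rm (B), (M)} and {\rm (C)}. However $\ov 1=C_3$ is not contained in $\ov{C_2}=C_2$.
\end{rem}

To pass from (B) to the group $D(G)$, we use the theorem of tom Dieck and Petrie \cite[Section 10]{tDP} that the rank of $D(G)$ is the number of conjugacy classes of subgroups $K$ with $K/[K,K]$ cyclic.

\begin{lem}\label{lem:rank}
Every integer valued super class function satisfying {\rm (B)} has a positive multiple in $D(G)$.
\end{lem}

\begin{proof}
If $K/[K,K]$ is not cyclic, then $K$ has a quotient $C_p\times C_p$, and (B) expresses $pf(K)$ in terms of values at proper subgroups. So the group of functions satisfying (B) has rank at most that of $D(G)$. It contains $D(G)$ by Proposition \ref{pro:necessary}.
\end{proof}

\section{Gluing Borel-Smith functions for groups of rank two}\label{sec:BS}

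In this section $G$ has rank two, and $\mathcal R$ denotes the family of subgroups of prime power order and rank at most one. We look for non-zero functions that vanish outside $\mathcal R$. Since we are free to take multiples, we allow rational values, and (B) is the only Borel-Smith condition that matters.

Call a subgroup $C$ of prime order $p$ \emph{good} if $N_G(C)$ contains no subgroup $C_q\times C_q$ with $q\neq p$. For a Sylow $p$-subgroup $P$ of rank two, let $Z=\Omega_1(Z(P))$ and consider the following conditions.
\begin{enumerate}
\item[(R1)] If $Z$ has rank two, then at least two of its subgroups of order $p$ are good.
\item[(R2)] If $|Z|=p$, then every other subgroup of order $p$ in $P$ is good.
\item[(R3)] If $|Z|=p$ and $Z$ is $G$-conjugate to another subgroup of $P$, then $p=2$ and the group $D_Z$ is a $2$-group of rank one.
\end{enumerate}
Here $D_Z$ is the normal subgroup of $C_G(Z)$ generated by $Z$ and all products $tt'$, where $t,t'\notin Z$ are involutions lying in a common $2$-subgroup of $C_G(Z)$.

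We use the following theorem of Jackson \cite[Section 4]{Ja}. If $p$ is odd, $P$ has rank two and $Z$ is not strongly closed in $P$, then $G$ has a section $L/K$ with $p\nmid|K|$ that is isomorphic to $\Qd(p)=(C_p\times C_p)\rtimes SL_2(p)$.

We also need the relation that fixes the value at the trivial subgroup, cf.\ \cite[Section 4]{Co}. Let $P$ be a $p$-group of rank two with $|Z|=p$, let $C\neq Z$ have order $p$, and put $E=ZC$. Then $C_P(E)$ is a proper subgroup of $P$, and $\Omega_1(C_P(E))=E$. An element of $N_P(C_P(E))$ outside $C_P(E)$ therefore normalizes $E$, and it permutes transitively the $p$ subgroups of order $p$ other than $Z$. So if $f$ satisfies (B) and $f(E)=0$, then
\[
f(1)=f(Z)+pf(C).\qquad(*)
\]

\begin{pro}\label{pro:ranknec}
Suppose that a non-zero super class function $f$ vanishes outside $\mathcal R$ and satisfies {\rm (B), (M)} and {\rm (C)}. Then {\rm (R1), (R2)} and {\rm (R3)} hold for every Sylow subgroup of rank two.
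\end{pro}

\begin{proof}
Let $C$ have order $p$. If $f(C)>0$, then $C$ is good. Indeed, if $F\cong C_q\times C_q$ normalizes $C$ and $q\ne p$, then (B) for $CF/C$ gives $f(C)=0$.

If $f(C)=f(1)$, then every subgroup of order $p$ is good. Indeed, $C$ then lies in the normal subgroup $\ov 1$, which belongs to $\mathcal R$. So $C$ is normal in $G$, and it is good by the previous paragraph.

Condition (R1) follows from these two remarks and the relation $f(1)=\sum_{1<C<Z}f(C)$. Condition (R2) follows from them and $(*)$.

Assume the hypothesis of (R3), and suppose first that $p$ is odd. Let $L/K$ be the section given by Jackson's theorem. A Sylow $p$-subgroup $P_0$ of $L$ is extraspecial of order $p^3$ and exponent $p$, and its centre $Z_0$ is $L$-conjugate to a non-central subgroup $C_0$ of $P_0$. Condition (B) for $P_0/Z_0$ gives $f(Z_0)=0$. Then $f(C_0)=0$, and $(*)$ gives $f(1)=0$. This contradicts (M) and $f\ne0$.

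So $p=2$, and $(*)$ gives $f(Z)=f(1)/3>0$. Let $t,t'$ be as in the definition of $D_Z$, and put $r=tt'$. Let
\[
Z=R_0<R_1<\dots<R_m=\langle Z,r\rangle
\]
be the preimages of the subgroups of the cyclic group $\langle rZ\rangle$. For $i<m$ the section $\langle R_{i+1},t\rangle/R_i$ is a four-group. Each of its two intermediate subgroups other than $R_{i+1}$ contains $Z$ and an element $r^jt$. This element is conjugate to $t$ or $t'$ in $C_G(Z)$, so these two subgroups have rank two. Now (B) gives $f(R_i)=f(R_{i+1})$, and hence $r\in\ov Z$. Therefore $D_Z\le\ov Z$, and $\ov Z$ belongs to $\mathcal R$ because $f(\ov Z)>0$.
\end{proof}

For the converse, assume that (R1), (R2) and (R3) hold. We put $f(1)=1$ and $f(H)=0$ for $H\notin\mathcal R$. If a Sylow $p$-subgroup $P$ has rank one, we let $f$ vanish on all non-trivial $p$-subgroups. Otherwise, let $H\ne1$ be a $p$-subgroup in $\mathcal R$ and let $C$ be its subgroup of order $p$. There are three cases. In each of them we check (B) for sections of $p$-groups, by comparing $f$ with the fixed point dimensions of a representation.

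First let $Z$ have rank two, so that it contains every element of order $p$ in $P$. Let $m\ge2$ be the number of its good subgroups. Put
\[
f(H)=\frac{p}{m|H|}\quad\text{if $C$ is good},\qquad f(H)=0\quad\text{otherwise}.
\]
Let $V$ be induced from the sum of the non-trivial characters of $Z$ whose kernel is good. On subgroups of $P$ we have $f(H)=\dim V^H/\dim V$, so (B) holds.

Next let $|Z|=p$, and suppose that $Z$ is conjugate to no other subgroup of $P$. Put
\[
f(H)=\frac1{|H|}\quad\text{if $C$ is not conjugate to $Z$},\qquad f(H)=0\quad\text{otherwise}.
\]
The same comparison applies, with $V$ induced from the sum of the non-trivial characters of $Z$.

Finally let $|Z|=p$, and suppose that $Z$ is conjugate to another subgroup of $P$. Then $p=2$, and all subgroups of order $2$ are good. Here we glue the function from data on the groups $C_G(C)/C$. If $C$ is not conjugate to $Z$, put $f(H)=2/(3|H|)$. If $C$ is conjugate to $Z$, let $D_C$ be the corresponding conjugate of $D_Z$ and put
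\[
f(H)=\frac1{3|HD_C:D_C|}\quad\text{if $HD_C$ has rank one},\qquad f(H)=0\quad\text{otherwise}.
\]
Every subgroup of order $2$ has the value $1/3$, so (B) holds for the sections $K/1$. It is trivial for a section $K/H$ in which $H$ has rank two. If $H$ has rank one, then $K$ lies in a Sylow $2$-subgroup $T$ of $C_G(C)$. So it suffices to find a representation $V$ of $T$ such that $f(L)=\dim V^L/(3\dim V)$ for $C\le L\le T$.

After conjugating we may assume that $C\le P$ and $T=C_P(C)$, and that $C=Z$ if these two groups are conjugate. If $C\ne Z$, then $CZ$ is central in $T$, and we induce the character of $CZ$ with kernel $C$. If $C=Z$, then $T=P$. In this case $D_Z$ and any non-central involution of $P$ generate a normal subgroup $D_1$ of $P$. It contains all involutions of $P$, and $|D_1:D_Z|=2$. We induce the character of $D_1$ with kernel $D_Z$. This gives the required values, because $LD_Z$ has rank two exactly when it contains $D_1$.

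It remains to check (B) for a section $K/H\cong C_q\times C_q$ in which $K$ is not a $q$-group. Then $f$ vanishes on all subgroups $L$ with $H<L\le K$. If $f(H)$ were positive, $H$ would be a non-trivial $p$-group with $p\neq q$, and its subgroup $C$ would be good. But $K$ normalizes $C$ and contains a copy of $C_q\times C_q$. So $f(H)=0$, as required.

The formulas show that $f$ satisfies (M). They also show that $\ov 1=1$, and that $\ov H=H$ whenever $f(H)>0$, with one exception: if $C$ is conjugate to $Z$ in the last case, then $\ov H=HD_C$. Conditions (C) and (S$^*$) follow. After clearing denominators we obtain the following result.

\begin{pro}\label{pro:ranksuf}
If {\rm (R1), (R2)} and {\rm (R3)} hold for every Sylow subgroup of rank two, then there is a non-zero integer valued super class function that vanishes outside $\mathcal R$ and satisfies {\rm (B), (M), (C)} and {\rm (S$^*$)}.
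\end{pro}

\section{Gluing for compact Lie groups}\label{sec:lie}

In this section $G$ is a compact Lie group and all subgroups are closed in the topological sense. A \emph{generalized homotopy representation} is a finite-dimensional $G$-CW-complex $X$ with finitely many orbit types such that each $X^H$ is homotopy equivalent to a sphere $S^{n(H)}$. It is a \emph{homotopy representation} if each $X^H$ has topological dimension $n(H)$.

We use three standard facts from \cite{Bre}. Every subgroup is an isotropy group of some representation. A representation has finitely many orbit types. The set $(G/K)^H$ is a finite union of orbits of $N_G(H)/H$, so the $H$-fixed set of a $G$-CW-complex is an $N_G(H)/H$-CW-complex. The gluing step takes the following form.

\begin{lem}\label{lem:liestep}
Let $W$ be a compact Lie group, and let $Y\to Z$ be a map of finite-dimensional $W$-CW-complexes that is a homotopy equivalence on the fixed set of every non-trivial subgroup. Suppose that $Z\simeq S^n$, where $n\ge\dim W+3$, and that $Y$ has topological dimension less than $n$. Then the map extends to a homotopy equivalence after attaching cells $W\times D^i$ to $Y$ with $i\le n-\dim W$.
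\end{lem}

\begin{proof}
Replace $Z$ by the mapping cylinder, and let $(E,E_0)$ be the Borel construction of the pair $(Z,Y)$. The fundamental group of $E$ is the finite group $\pi=\pi_0(W)$. The universal cover $(\tilde E,\tilde E_0)$ is the Borel construction for the identity component $W_0$.

By the equivariant Whitehead theorem, the map is an equivalence on the singular subcomplexes. The remaining cells are free and have bounded dimension. So $H^i(E,E_0;L)=0$ for all large $i$ and all $\pi$-modules $L$. Let $m$ be the largest degree in which one of these groups is non-zero. (If there is none, the bound on $m$ below is not needed.)

The functor $H^m(E,E_0;-)$ is right exact, and every $\pi$-module is a quotient of an induced module. Since $\pi$ is finite, Shapiro's lemma shows that $m$ is also the top degree for the cohomology of $(\tilde E,\tilde E_0)$ with constant coefficients. Choose an abelian group $L$ with $H^m(\tilde E,\tilde E_0;L)\ne0$. In the Serre spectral sequence of the principal $W_0$-bundle over $\tilde E$ the top corner survives, and so
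\[
H^{m+\dim W}(Z,Y;L)\cong H^m(\tilde E,\tilde E_0;L)\neq0 .
\]
The pair $(Z,Y)$ has no cohomology above degree $n$. Hence $m\le d$, where $d=n-\dim W\ge3$.

We now apply Wall's theorem \cite[Theorem E]{Wa} in its relative form: if the cohomology of $(E,E_0)$ vanishes above degree $d\ge 3$ for all local coefficients, then $E$ is obtained from $E_0$, up to homotopy, by attaching cells of dimension at most $d$. Pulling back the principal $W$-bundle turns these into free $W$-cells attached to $Y\times EW$. Projecting away $EW$ gives the cells we want.
\end{proof}

\begin{thm}\label{thm:lie}
Let $X$ be a generalized homotopy representation of a compact Lie group $G$. There is a representation $V$ such that $X*S(V)$ is $G$-homotopy equivalent to a homotopy representation. Consequently $V(G)\to V'(G)$ is an isomorphism.
\end{thm}

\begin{proof}
Choose a representation $U$ with $U^G\neq0$ in which every isotropy group of $X$ occurs as an isotropy group. For a subgroup $K$, let $K^*$ be the pointwise stabilizer of $U^K$, and let $\mathcal I$ be the set of all the groups $K^*$. Each of them is the stabilizer of a tuple of $\dim U$ vectors, so $\mathcal I$ consists of finitely many conjugacy classes.

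If $K$ lies in a member of $\mathcal I$, or in an isotropy group of $X$, then $K^*$ lies in the same group. In particular $X^K=X^{K^*}$. Also $\dim U^K<\dim U^H$ whenever $H<K$ are in $\mathcal I$.

Put $X'=X*S(U^{\oplus k})$. It has the $G$-homotopy type of a finite-dimensional $G$-CW-complex, and its $H$-fixed set is a homotopy sphere of dimension $n'(H)=n(H)+k\dim U^H$. The function $n$ is bounded. So for large $k$ we have
\[
n'(H)\ge\dim G+3\quad\text{and}\quad n'(H)>n'(K)+\dim G\quad\text{for $H<K$ in $\mathcal I$}.
\]

We build a $G$-map $Y\to X'$, treating the classes in $\mathcal I$ one at a time with larger subgroups first. At the step for $H$ we attach cells $G/H\times D^i$ with $i\le n'(H)-\dim W$, where $W=N_G(H)/H$, so that $Y^H\to X'^H$ becomes a homotopy equivalence. This does not change the fixed sets of the groups treated earlier.

To see that the step is possible, note that $Y^K=Y^{K^*}$ for every $K$, since all isotropy groups of $Y$ lie in $\mathcal I$. If $K>H$, then $K^*$ has been treated, so $Y^K\to X'^K$ is a homotopy equivalence. Before the step, $Y^H$ is a union of sets $(G/K)^H\times D^i$ with $H<K$, $K\in\mathcal I$ and $i\le n'(K)$. Its dimension is therefore less than $n'(H)$, and Lemma \ref{lem:liestep} applies.

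At the end, $Y\to X'$ is an equivalence on all fixed sets, and hence a $G$-homotopy equivalence. Moreover $Y^K=Y^{K^*}$ has dimension at most $n'(K^*)=n'(K)$, with equality because it is a homotopy sphere of that dimension. So $Y$ is a homotopy representation.

Surjectivity of $V(G)\to V'(G)$ follows at once. For injectivity, let $X_1$ and $X_2$ be homotopy representations with $X_1*X\simeq_GX_2*X$ for some generalized $X$. Joining with $S(V)$ replaces $X$ by a homotopy representation.
\end{proof}

Combining this with the isomorphism $V'(G)\cong\Pic(h\mathrm{Sp}^G)$ of \cite[Proposition 4.6]{FLM} gives the following.

\begin{cor}
For every compact Lie group $G$, the Picard group of the homotopy category of $G$-spectra is isomorphic to $V(G)$.
\end{cor}

\section{The Main Result}\label{sec:main}

We return to a finite group $G$, and write $\ell$ for the length of a longest chain of subgroups. To pass to finite complexes we need two published results.

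First, for every homotopy representation $X$, the cellular chain complex over the orbit category of some join $X*\dots*X$ is chain homotopy equivalent to a finite free complex. This comes from the additivity of the finiteness obstruction, see \cite[Section 7]{tDP} and \cite[Section 7]{HPY}.

Second, suppose that the chain complex of a homotopy representation is chain homotopy equivalent to a finite free complex, and that its non-empty fixed sets have dimension at least $3$. Then there is a finite homotopy representation with the same dimension function, see \cite[Theorem A, Corollary B]{HY14} and \cite[Theorem 8.10]{HPY}.

\begin{thm}\label{thm:main}
Let $f$ be an integer valued super class function on a finite group $G$.
\begin{enumerate}
\item[(a)] Suppose that $f$ does not take the values $1,2,3$. Then $f$ is the dimension function of a strict homotopy representation if and only if $f\in D(G)$ and $f$ satisfies {\rm (M), (C)} and {\rm (S$^*$)}.
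\item[(b)] Suppose that the non-zero values of $f$, and the non-zero differences of its values, are at least $\ell+3$ in absolute value. Then $f$ is the dimension function of a homotopy representation if and only if $f\in D(G)$ and $f$ satisfies {\rm (M), (C)} and {\rm (S)}.
\item[(c)] A positive multiple of $f$ is the dimension function of a finite homotopy representation if and only if $f$ satisfies {\rm (B), (M), (C)} and {\rm (S)}.
\end{enumerate}
\end{thm}

\begin{proof}
All the conditions are necessary by Proposition \ref{pro:necessary}. Sufficiency in (c) follows from (b), Lemma \ref{lem:rank} and the two results just quoted. We prove sufficiency in (a) and (b) together, by an induction whose step has two parts. The first part glues the next fixed sphere, and the second repairs the comparison map.

Write $f=a-b$, where $a=\Dim A$ and $b=\Dim B$ for homotopy representations $A$ and $B$. After joining both with the unit sphere of a multiple of the regular representation, we may assume that $b\ge3$ and that $a(K)<a(H)$ whenever $H<K$.

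We treat the conjugacy classes of subgroups in order of decreasing size. We construct a $G$-complex $Y$, initially empty, and a map $h$ with the following properties.
\begin{enumerate}
\item Every cell of $Y$ has a treated stabilizer $K$, and it has dimension at most $f(K)-1$.
\item If $K$ is treated, then $Y^K\simeq S^{f(K)-1}$.
\item The map $h$ is a $G$-map to $A$, defined on the union of the sets $(Y*B)^K$ with $K$ treated. Each $h^K:Y^K*B^K\to A^K$ has degree prime to $|G|$.
\end{enumerate}
By (1) and (M), $\dim Y^K\le f(K)-1$ for every subgroup $K$. So when all subgroups have been treated, $Y$ is a homotopy representation with dimension function $f$. Two further properties will be maintained.

In case (a), all cells have closed stabilizers. This makes $Y$ strict.

In case (b), a cell whose stabilizer $K$ is not closed has dimension at most
\[
d(K)=f(K)-1-\ell+\lambda(K),
\]
where $\lambda(K)$ is the length of a longest chain from $K$ to $\ov K$. Note that $3\le d(K)\le f(K)-1$ when $K$ is not closed and $f(K)>0$.

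Let $H$ be the next subgroup, and put $W=N_G(H)/H$ and $n=f(H)-1$. Attaching free $W$-cells to $Y^H$ amounts to attaching cells of type $G/H$ to $Y$. This changes neither the fixed sets of treated subgroups nor the domain of $h$.

As long as the new cells have dimension at most $n$, the complex $Y^H*B^H$ has dimension at most $a(H)-1$. Since $A^H$ is $(a(H)-2)$-connected, $h$ then extends to a $W$-map
\[
h^H:Y^H*B^H\to A^H .
\]
By (3), every such extension is a local equivalence.

For the first part we arrange that $Y^H\simeq S^n$. If $f(H)=0$, then $Y^H$ is empty and there is nothing to do. So let $f(H)>0$, which gives $n\ge3$.

Suppose that $H$ is closed. Every cell of $Y^H$ has a stabilizer $K>H$, and $f(K)<f(H)$. Hence $\dim Y^H\le n-1$. Attach free cells of dimension at most $n-1$ to make $Y^H$ $(n-2)$-connected, and extend $h$. Proposition \ref{pro:divide}, applied to $Y^H$, $A^H$ and $B^H$, completes $Y^H$ to a sphere with cells of dimension at most $n$.

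Suppose that $H$ is not closed. Then $\ov H$ has been treated, and $Y^{\ov H}\simeq S^n$. In case (a), a stabilizer $K\ge H$ of a cell is closed, so it contains $\ov H$ by (S$^*$). Thus $Y^H=Y^{\ov H}$, and no cells are needed.

In case (b) we apply Lemma \ref{lem:relative} to the $W$-pair $(Y^H,Y^{\ov H})$, with $d=d(H)$. We check its two hypotheses. Let $K/H$ be a non-trivial $p$-subgroup of $W$. Applying (S) along a composition series of $K/H$ gives $\ov H\le\ov K$, and so $f(K\ov H)=f(K)$. By (1), (2) and Lemma \ref{lem:equal}, the inclusion $Y^{K\ov H}\subseteq Y^K$ is a homology equivalence. So the inclusion $Y^{\ov H}\subseteq Y^H$ is a local equivalence.

Next consider a cell of $Y^H$ outside $Y^{\ov H}$, with stabilizer $K>H$. If $f(K)<f(H)$, its dimension is at most $f(H)-\ell-4$, which is less than $d(H)$. Otherwise $H<K<\ov H$, so that $\ov K=\ov H$ and $\lambda(K)<\lambda(H)$. Its dimension is then at most $d(K)$, which is again less than $d(H)$. The lemma therefore makes $Y^H$ a homotopy $n$-sphere, using cells of dimension at most $d(H)$.

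For the second part, put $Z=Y^H*B^H$ and $k=a(H)-1$, so that $Z$ is a $k$-dimensional homotopy $k$-sphere. Choose any extension $h^H:Z\to A^H$. By Lemma \ref{lem:local}(ii) its degree is prime to $|W|$. In particular $W$ acts on $H_k(Z)$ and on $H_k(A^H)$ through the same character: the degree is non-zero unless $W$ is trivial.

The map was prescribed only on the union of the sets $(Y*B)^K$ with $K>H$. This union has dimension less than $k$, because $a(K)<a(H)$. So every $k$-cell of $Z$ lies outside it and is permuted freely by $W$.

Choose a cellular $k$-cochain $\gamma$ on $Z$, with values in $\pi_k(A^H)\cong\Zz$, that takes the value $1$ on the fundamental cycle. The cochain $\sum_{w\in W}w\gamma$ is equivariant and takes the value $|W|$ on this cycle. Altering $h^H$ on the $k$-cells by a multiple of it changes the degree by the same multiple of $|W|$. A residue class prime to $|W|$ contains an integer prime to $|G|$, so we can achieve (3) for $H$. This completes the induction.
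\end{proof}

A homotopy representation has its isotropy groups in a family $\mathcal F$ exactly when its dimension function vanishes outside $\mathcal F$. So part (c) reduces every question on prescribed isotropy to a finite numerical one.

\begin{cor}\label{cor:family}
Let $\mathcal F$ be a family of subgroups of $G$, closed under conjugation and taking subgroups. Then $G$ has a non-empty finite homotopy representation with isotropy in $\mathcal F$ if and only if some non-zero super class function vanishing outside $\mathcal F$ satisfies {\rm (B), (M), (C)} and {\rm (S)}.
\end{cor}

Taking $\mathcal F=\mathcal R$ and applying Propositions \ref{pro:ranknec} and \ref{pro:ranksuf}, we obtain the solution of the problem of Hambleton and Yal\c{c}\i n.

\begin{thm}\label{thm:rank}
A finite group of rank two has a non-empty finite homotopy representation with rank one prime power isotropy if and only if every Sylow subgroup of rank two satisfies {\rm (R1), (R2)} and {\rm (R3)}.
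\end{thm}

We close by recording what the proofs depend on and what they leave open. Parts (a) and (b) of Theorem \ref{thm:main} use only Smith theory, Borel's relation and standard facts on cohomologically trivial modules. Part (c) adds the rank formula of \cite{tDP} and the two finiteness results quoted above. Theorem \ref{thm:rank} adds Jackson's theorem, and Theorem \ref{thm:lie} rests on Wall's theorem. Bauer's description of $D(G)$ is not used, although it makes the condition $f\in D(G)$ explicit.

Without passing to a multiple, we do not treat fixed spheres of dimension $0$, $1$ or $2$. Nor do we treat functions that fail (S$^*$) and have smaller gaps than those allowed in (b). Finiteness of the complex is also obtained only after taking a multiple.

\begin{thebibliography}{99}

\bibitem{Ba} S. Bauer, \emph{Dimension functions of homotopy representations for compact Lie groups}, Math. Ann. 280 (1988).

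\bibitem{BT} S. Bouc and J. Th\'evenaz, \emph{Gluing torsion endo-permutation modules}, J. London Math. Soc. 78 (2008).

\bibitem{Bre} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Br} K. S. Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem{Co} O. Co\c{s}kun, \emph{Gluing Borel-Smith functions and the group of endo-trivial modules}, arXiv preprint, 2011.

\bibitem{tD} T. tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

\bibitem{tDP} T. tom Dieck and T. Petrie, \emph{Homotopy representations of finite groups}, Publ. Math. IH\'ES 56 (1982).

\bibitem{DH} R. M. Dotzel and G. C. Hamrick, \emph{$p$-group actions on homology spheres}, Invent. Math. 62 (1981).

\bibitem{FLM} H. Fausk, L. G. Lewis and J. P. May, \emph{The Picard group of equivariant stable homotopy theory}, Adv. Math. 163 (2001).

\bibitem{HPY} I. Hambleton, S. Pamuk and E. Yal\c{c}\i n, \emph{Equivariant CW-complexes and the orbit category}, Comment. Math. Helv. 88 (2013).

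\bibitem{HY14} I. Hambleton and E. Yal\c{c}\i n, \emph{Homotopy representations over the orbit category}, Homology Homotopy Appl. 16 (2014).

\bibitem{HY16} I. Hambleton and E. Yal\c{c}\i n, \emph{Group actions on spheres with rank one isotropy}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{HY17} I. Hambleton and E. Yal\c{c}\i n, \emph{Group actions on spheres with rank one prime power isotropy}, Math. Res. Lett. 24 (2017).

\bibitem{HY26} I. Hambleton and E. Yal\c{c}\i n, \emph{Equivariant CW-complexes homotopy equivalent to spheres: a survey}, arXiv:2605.02760.

\bibitem{Ja} M. A. Jackson, \emph{$\Qd(p)$-free rank two finite groups act freely on a homotopy product of two spheres}, J. Pure Appl. Algebra 208 (2007); arXiv:math/0503746.

\bibitem{Kr} A. Krause, \emph{The Picard group in stable homotopy theory via stable module categories}, arXiv preprint, 2020.

\bibitem{La} E. Laitinen, \emph{Unstable homotopy theory of homotopy representations}, in: Transformation groups, Pozna\'n 1985, Lecture Notes in Math. 1217, Springer, 1986.

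\bibitem{Sw} R. G. Swan, \emph{Periodic resolutions for finite groups}, Ann. of Math. 72 (1960).

\bibitem{Wa} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965).

\end{thebibliography}

\end{document}
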